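# Low-momentum dynamic structure factor of a strongly interacting Fermi gas: Analytic dispersion and Landau damping of the Goldstone phonon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve analytically the collisionless, low-momentum density response of a Fermi superfluid described by any local pairing functional with the bare mass, including the superfluid local density approximation. The complex frequency of the Goldstone phonon is obtained through order $k^3$ at every temperature below $T_c$, in terms of one-dimensional integrals. At zero temperature, the curvature of the branch is fixed throughout the BEC-BCS crossover by the chemical potential and the gap as functions of density. At unitarity it has a closed form, which for the measured Bertsch parameter is negative if and only if the gap is below $0.501\varepsilon_F$. We also derive a low-temperature law for the Landau damping that holds for any ratio of small momentum to temperature, a different law at the momenta of Bragg experiments, and a logarithmic central peak in the structure factor.

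---

*Introduction.* — Since the work of Landau and Khalatnikov on $^4$He, sound attenuation in a cold superfluid has been traced to two properties of the phonon [1]. One is the curvature $\zeta$ in $\omega_k=ck(1+\zeta k^2+\dots)$, whose sign decides whether three-phonon processes are allowed. The other is the coupling to gapped quasiparticles. Both can now be probed in the unitary Fermi gas by Bragg spectroscopy [2–4].

Zou, Hu and Liu [5] reproduced the spectra of Ref. [2] with a random-phase approximation (RPA) built on the superfluid local density approximation (SLDA) [6,7]. Their treatment was numerical. It gave $\zeta=-0.044(3)k_F^{-2}$ from a fit and left open an analytic expression for the damping rate $\Gamma$. Castin has since stressed that finite fitting windows and thermal shifts can each reverse the apparent sign of $\zeta$ [8].

Analytic results exist in separate limits. In mean-field RPA, the curvature is known at $T=0$ [9,10], the complex sound velocity at leading order in $k$ [11], and the golden-rule damping at low $T$ [12]. That theory, however, misses the measured equation of state and gap. Quantum hydrodynamics gives the damping for $k,T\to0$ [13], but lacks the gradient terms needed for the thermal shift of $\zeta$ [8]. For the unitary SLDA at $T=0$, the static gradient coefficient and two numerical values of $\zeta$ are given in Ref. [14].

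Here we obtain the complex phonon frequency through order $k^3$ for all local functionals of this type and all $T<T_c$, Eq. (15). It yields a curvature formula that needs only measurable inputs, Eqs. (10) and (13). We then extend the damping law of Ref. [13] to finite momentum and correct its dependence on $\omega/T$, Eqs. (20) and (22). All numbers below are direct evaluations of closed formulas.

*Density response of a local functional.* — We set $\hbar=m=k_B=1$ and write $\sum_{\mathbf p}=\int d^3p/(2\pi)^3$. The energy density is the bare kinetic term plus $\mathcal E_{\rm int}(n,|\nu|)$, where $n$ and $\nu$ are the number and anomalous densities. We use the Legendre transform $\Phi(n,\Delta)=\mathcal E_{\rm int}+2\Delta|\nu|$, with $2\Delta=-\partial\mathcal E_{\rm int}/\partial|\nu|$, and denote its partial derivatives by subscripts.

Apart from the counterterm $\Delta^2\sum_{p<\Lambda}p^{-2}$, with $\Lambda\to\infty$, $\Phi$ may be any smooth function with a stable uniform superfluid state. The unitary SLDA is

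$$
\Phi=\tfrac35\beta\,n\,\varepsilon_F(n)-\Delta^2\Big(\frac{n^{1/3}}{\gamma}-\sum_{p<\Lambda}\frac1{p^2}\Big).
$$

As in the kinetic theory of superconductors [15], we remove the phase $2\phi$ of the gap by a gauge transformation. In a probe potential $V$, the Bogoliubov-de Gennes Hamiltonian becomes

$$
H=\big[\tfrac12(\mathbf p+\tau_3\mathbf v)^2-\mu^*\big]\tau_3+\Delta\tau_1,\qquad
\mu^*=\mu-V-\Phi_n-\partial_t\phi, \tag{1}
$$

with $\mathbf v=\nabla\phi$. The modulus of the gap equation is $2|\nu|=\Phi_\Delta$. Its phase is equivalent to the continuity equation.

In equilibrium, let $\epsilon=p^2/2$ and $\xi=\epsilon-\mu^*$, and define $E$ and $\theta$ by $\xi=E\cos\theta$, $\Delta=E\sin\theta$. The quasiparticles have occupation $f=1/(e^{E/T}+1)$ and velocity $\mathbf w=\mathbf p\cos\theta$. We write $w=p\cos\theta$ and $f'=df/dE$.

Take a probe $\propto e^{ikz-i\omega t}$, and set $u=\omega/k$ and $\mathbf x=(\delta\mu^*,\delta\Delta,v)$. The perturbation $-x_1\tau_3+x_2\tau_1+x_3p_z$ connects the momenta $\mathbf p_\pm=\mathbf p\pm\mathbf k/2$. The eigenspinors are $(\cos\frac\theta2,\sin\frac\theta2)$ and $(-\sin\frac\theta2,\cos\frac\theta2)$. The matrix elements are therefore $A\pm B$ between the two bands and $C$ within the upper band, where

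$$
\begin{aligned}
A&=x_1\sin\bar\theta+x_2\cos\bar\theta,\qquad B=x_3p_z\sin\vartheta,\\
C&=-x_1\cos\bar\theta+x_2\sin\bar\theta+x_3p_z\cos\vartheta,
\end{aligned} \tag{2}
$$

with $\bar\theta=(\theta_++\theta_-)/2$ and $\vartheta=(\theta_+-\theta_-)/2$. The lower band duplicates the upper one after $\mathbf p\to-\mathbf p$. The symmetric Kubo matrix $\Pi$ is thus given by

$$
\mathbf x^T\Pi\mathbf x=\sum_{\mathbf p}(1-f_+-f_-)\Big[\frac{(A+B)^2}{E_++E_--\omega}+\frac{(A-B)^2}{E_++E_-+\omega}\Big]
+2\sum_{\mathbf p}\frac{C^2(f_--f_+)}{E_+-E_--\omega}. \tag{3}
$$

The induced densities are $\delta n=(\Pi\mathbf x)_1$ and $2\delta|\nu|=(\Pi\mathbf x)_2$, and the current is $j=nv-(\Pi\mathbf x)_3$. The first relation, the gap equation and the continuity equation $j=u\,\delta n$ combine into

$$
N\mathbf x=\mathbf b\,\delta n,\qquad N=\Pi-\mathrm{diag}(0,\Phi_{\Delta\Delta},n),\qquad \mathbf b=(1,\Phi_{n\Delta},-u). \tag{4}
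$$

Linearizing $\mu^*$ in Eq. (1) gives $V=-\mathbf b\cdot\mathbf x-\Phi_{nn}\delta n$. Hence the RPA response $\chi=\delta n/V$ obeys

$$
D\equiv\chi^{-1}=-\Phi_{nn}-\mathbf b\cdot\mathbf X,\qquad \mathbf X=N^{-1}\mathbf b, \tag{5}
$$

and the structure factor is $S(k,\omega)=\mathrm{Im}D/[\pi|D|^2(1-e^{-\omega/T})]$.

Equation (5) has two useful properties. First, a small change of $N$ changes $D$ by $\mathbf X^T\delta N\,\mathbf X$, so corrections to $\mathbf X$ are not needed. Second, $\mathrm{Im}D=\mathbf X^\dagger(\mathrm{Im}N)\mathbf X$ at real frequency. The measure can be written as $\sum_{\mathbf p}=(4\pi^2k)^{-1}\int d\xi_+d\xi_-$. For $0<\omega<2\Delta$ we then have

$$
\mathrm{Im}D=\frac1{2\pi k}\sum_{\rm br}\int dE\,\frac{|C(\mathbf X)|^2\,[f(E)-f(E+\omega)]}{|\cos\theta_+\cos\theta_-|}. \tag{6}
$$

Here $E_-=E$, $E_+=E+\omega$ and $p_z=(\xi_+-\xi_-)/k$. The sum runs over the signs of $\xi_\pm$, and the integral is restricted by $|p_+-p_-|\le k\le p_++p_-$.

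At fixed $u$, Eq. (3) is even in $k$, so that

$$
D=D_0(u)+k^2D_2(u)+O(k^4). \tag{7}
$$

Let $y=p_z/p$ and $s=u/w$. The angular averages follow from

$$
\ell(s)\equiv\Big\langle\frac{y}{y-s}\Big\rangle=1-\frac s2\ln\frac{s+1}{s-1},\qquad
\Big\langle\frac{y^{j+1}}{y-s}\Big\rangle=\langle y^j\rangle+s\Big\langle\frac{y^{j}}{y-s}\Big\rangle .
$$

With the equilibrium gap equation $\Phi_\Delta=\Delta\sum_{\mathbf p}(1-2f)/E$, we find $D_0=-\Phi_{nn}-\mathbf b^TN_0^{-1}\mathbf b$, where

$$
N_0=\begin{pmatrix}P&Q&0\\Q&-P-\kappa&0\\0&0&-n_s\end{pmatrix}-2\sum_{\mathbf p}f'\,\ell\Big(\frac uw\Big)\,\mathbf g\mathbf g^T,\qquad
\mathbf g=\Big(-\cos\theta,\ \sin\theta,\ \frac u{\cos\theta}\Big). \tag{8}
$$

The constants are

$$
(P,Q)=\sum_{\mathbf p}\frac{1-2f}{E^3}(\Delta^2,\Delta\xi),\qquad n_s=n+\tfrac23\sum_{\mathbf p}p^2f',\qquad \kappa=\Phi_{\Delta\Delta}-\frac{\Phi_\Delta}{\Delta}.
$$

In the SLDA, $\kappa=0$.

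By the first property above, $D_2$ is the $k^2$ coefficient of Eq. (3) evaluated at $\mathbf x=\mathbf X=N_0^{-1}\mathbf b$. The local shifts of $\theta$ and $E$ produced by this field are

$$
a=(X_1\sin\theta+X_2\cos\theta)/E,\qquad e=-X_1\cos\theta+X_2\sin\theta .
$$

Write $\partial=\partial/\partial p_z$. Averages over $\mathbf p_\pm$ acquire the term $k^2\partial^2/8$, and differences equal $k\partial+k^3\partial^3/24$. In particular $B\simeq kX_3p_z\partial\theta/2$ and $C\simeq C_0+k^2C_1/8$, with

$$
C_0=e+X_3p_z,\qquad C_1=Ea\,\partial^2\theta-X_3p_z(\partial\theta)^2 .
$$

To the same order, the square bracket in Eq. (3) equals $2A^2/(E_++E_-)+(B+\omega a/2)^2/E$. Collecting terms gives

$$
\begin{aligned}
D_2={}&\sum_{\mathbf p}(1-2f)\Big[\frac{(ua+X_3p_z\partial\theta)^2}{4E}-\frac{2ae\,\partial^2\theta+a^2\partial^2E}{8}\Big]-\frac14\sum_{\mathbf p}Ea^2\,\partial^2f\\
&+\frac1{12}\sum_{\mathbf p}\Big[\frac{6C_0C_1\,\partial f+C_0^2\,\partial^3f}{u-w_z}+\frac{C_0^2\,\partial f\,\partial^3E}{(u-w_z)^2}\Big].
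\end{aligned} \tag{9}
$$

Every numerator is a polynomial in $y$, so only radial integrals over $\ell$ and $\ell'$ remain. These expressions hold for $\mathrm{Im}\,u>0$ and are continued analytically from there [16].

*Curvature and quantitative comparison.* — At $T=0$, the first two rows of $N_0\mathbf X=\mathbf b$ are the density derivatives of the number and gap equations. Let a dot denote $n\,d/dn$ along the equilibrium states at fixed $\mathbf p$. Then

$$
n\mathbf X=(\dot\mu^*,\dot\Delta,u),\qquad na=\dot\theta,\qquad ne=\dot E .
$$

Since $\mu=\mu^*+\Phi_n$, we get $nD_0=u^2-c^2$ with $c^2=\dot\mu$. Equation (9) reduces to $nD_2=u^2M-\lambda/4$, and the zero of $D$ has curvature

$$
\boxed{\ \zeta=\frac{\lambda}{8c^2}-\frac M2,\quad
\lambda=\frac1{6n}\sum_{\mathbf p}\big(2\dot\theta\dot E\,\nabla_p^2\theta+\dot\theta^2\nabla_p^2E\big),\quad
M=\frac1{4n}\sum_{\mathbf p}\frac{(\dot\theta+p_z\partial\theta)^2}{E}\ } \tag{10}
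$$

Here $\lambda$ is the coefficient of the static gradient energy $\lambda(\nabla n)^2/8n$. The quantity $M>0$ is a cranking inertia [17] for uniaxial compression of the pairs.

The function $\Phi$ has dropped out of Eq. (10). Given $\Delta(n)$, the number equation $n=\sum_{\mathbf p}(1-\cos\theta)$ determines $\mu^*(n)$. Therefore, *all functionals of this class with the same $\mu(n)$ and $\Delta(n)$ have the same phonon curvature*, at any scattering length.

At unitarity, $\mu=\xi_B\varepsilon_F$, and both $\mu^*$ and $\Delta$ scale as $n^{2/3}$. It follows that

$$
\dot\theta=\frac{2\Delta\epsilon}{3E^2},\qquad \dot E=\frac23\Big(E-\frac{\epsilon\xi}E\Big),\qquad \dot\theta+p_z\partial\theta=\frac{\Delta}{E^2}\Big(\frac{p^2}3-p_z^2\Big).
$$

Using $\nabla_p^2=3\partial_\epsilon+2\epsilon\partial_\epsilon^2$, we obtain

$$
n\lambda=\frac{4\Delta^2}9\sum_{\mathbf p}\Big[-\frac\epsilon{E^3}+\frac{17}6\frac{\epsilon^2\xi}{E^5}+\frac{\epsilon^3}3\partial_\epsilon\frac\xi{E^5}\Big],\qquad
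nM=\frac{4\Delta^2}{45}\sum_{\mathbf p}\frac{\epsilon^2}{E^5}. \tag{11}
$$

We integrate by parts with $\sum_{\mathbf p}\epsilon^j\partial_\epsilon h=-(j+\frac12)\sum_{\mathbf p}\epsilon^{j-1}h$. The third term of $\lambda$ becomes $-\frac76\epsilon^2\xi/E^5$. The same rule gives $\sum\epsilon^2\xi/E^5=\frac56\sum\epsilon/E^3$ and turns the number equation into $\Delta^2\sum\epsilon/E^3=\frac32n$. Hence $\lambda=7/27$, as found in Refs. [14,18].

For $M$ we use the identity

$$
\frac{3\Delta^2\epsilon^{5/2}}{E^5}=\frac{2\mu^*\epsilon^{3/2}}{E^3}-\frac34\Big(\frac{\sqrt\epsilon}E-\frac1{\sqrt\epsilon}\Big)
+\partial_\epsilon\Big[\frac{\epsilon^{5/2}\xi}{E^3}+\frac{\epsilon^{3/2}}{2E}-\frac{3\sqrt\epsilon}2\Big], \tag{12}
$$

in which the square bracket vanishes at $\epsilon=0$ and $\infty$. Measuring energies in units of $\varepsilon_F$ for the rest of this section, we arrive at

$$
\boxed{\ \zeta k_F^2=\frac7{72\xi_B}-\frac{4\mu^*}{45\Delta^2}+\frac G{60},\qquad G=\int_0^\infty\! d\epsilon\Big(\frac{\sqrt\epsilon}E-\frac1{\sqrt\epsilon}\Big)\ } \tag{13}
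$$

The remaining integrals are standard [19]. Let $R=(\mu^{*2}+\Delta^2)^{1/2}$ and $t=(1-\mu^*/R)/2$, and let $\mathsf K,\mathsf E$ be the complete elliptic integrals of parameter $1-t$. Then

$$
G=2\sqrt R\,(\mathsf K-2\mathsf E),\qquad R^{3/2}\,[\,t\mathsf K+(1-2t)\mathsf E\,]=1, \tag{14}
$$

where the second relation is the number equation. For $\xi_B=0.376$ [20] we find:

| $t$ | $\Delta$ | $\mu^*$ | $G$ | $\zeta k_F^2$ |
|---|---|---|---|---|
| 0.0625 | 0.4507 | 0.8146 | 1.267 | $-0.077$ |
| 0.069 | 0.4702 | 0.7995 | 1.151 | $-0.044$ |
| 0.080 | 0.5006 | 0.7749 | 0.975 | $0.000$ |

The zero in the last row is the only one. To see this, define $I_1=\int d\epsilon\sqrt\epsilon/E^3$ and $I_2=\int d\epsilon\sqrt\epsilon\,\xi/E^3=\frac12\int d\epsilon/(\sqrt\epsilon E)>0$. At fixed density,

$$
\Delta^2(I_2+\mu^*I_1)=2,\qquad \frac{d\mu^*}{d\Delta}=-\frac{I_2}{\Delta I_1},\qquad \frac{dG}{d\Delta}=-\Delta I_1+I_2\frac{d\mu^*}{d\Delta}.
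$$

Differentiating Eq. (13) then gives

$$
15\Delta I_1\frac{d(\zeta k_F^2)}{d\Delta}=\tfrac23(I_2+\mu^*I_1)(I_2+2\mu^*I_1)-\tfrac14(\Delta^2I_1^2+I_2^2),
$$

which is positive for $\Delta\le2\mu^*$. For larger gaps a direct bound gives $\zeta>0$ [21]. Thus *the branch starts concave if and only if $\Delta<\Delta_c\simeq0.501\varepsilon_F$*.

Equation (13) can be tested against three independent calculations.

(i) At $\Delta=0.47$ it gives $\zeta k_F^2=-0.0440$, compared with the fitted $-0.044(3)$ of Ref. [5]. That fit therefore did find the true small-$k$ coefficient of the SLDA.

(ii) In mean-field theory, $G=0$, $\mu^*=\xi_B=0.5906$ and $\Delta=0.6864$. It then gives $8c^2\zeta=\frac7{27}-\frac{32}{135}(\mu/\Delta)^2=0.0838$, the value of Ref. [9].

(iii) At $\Delta=0.502$ it gives $24\xi_B\zeta k_F^2=-0.255$ for $\xi_B=0.42$ and $0.053$ for $\xi_B=0.37$. Reference [14] reports $-0.255$ and $0.055$.

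The measured gaps, $0.44\varepsilon_F$ [22] and $0.47\varepsilon_F$ [2], lie on the concave side, but the latter by only 6%.

*The Goldstone mode at finite T.* — Let $u_0$ be a simple zero of the continued function $D_0$. By Eq. (7), the pole $z_k=\omega_k-i\Gamma/2$ of the response lies at

$$
\boxed{\ z_k=u_0k-\frac{D_2(u_0)}{D_0'(u_0)}\,k^3+O(k^5)\ } \tag{15}
$$

with $D_0$ and $D_2$ given by Eqs. (8) and (9). This holds for $k\to0$ at any fixed $T<T_c$. For $\Phi_{nn}=\Phi_{n\Delta}=\kappa=0$, its leading term is the mean-field problem solved in Ref. [11].

The real part of the cubic term is the finite-temperature curvature. It includes the gradient corrections to the phonon-quasiparticle coupling that were unavailable for the estimate in Ref. [8]. The imaginary part gives the leading momentum dependence of the quality factor.

At $k\to0$, the inverse quality factor is $\Gamma/\omega_k=-2\,\mathrm{Im}\,u_0/\mathrm{Re}\,u_0$. When the line is narrow, no continuation is needed. Using $\Gamma=2\,\mathrm{Im}D/\partial_\omega\mathrm{Re}D$ and Eq. (6),

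$$
\frac\Gamma{\omega_k}\simeq\frac1{\pi\,\mathrm{Re}D_0'(u)}\sum_{\rm br}\int_{|w|>u}\!dE\,(-f')\,\Big|-X_1+X_2\frac\Delta\xi+uX_3\frac{E^2}{\xi^2}\Big|^2, \tag{16}
$$

evaluated where $\mathrm{Re}D_0(u)=0$. Equations (15) and (16) supply the analytic damping rate left open in Ref. [5].

Equation (6) also implies a feature below the phonon. Assume from now on that $\mu^*>0$, and let $p_0=\sqrt{2\mu^*}$. For $0<k<2p_0$ and $\omega\to0$, all four sign choices of $\xi_\pm$ are allowed near $E=\Delta$. There $C\to X_2$ and

$$
|\cos\theta_+\cos\theta_-|\simeq\frac2\Delta\sqrt{(E-\Delta)(E-\Delta+\omega)} .
$$

Each sign choice contributes $\frac\Delta2\ln(\Delta/\omega)$ to $\int dE/|\cos\theta_+\cos\theta_-|$. Since $X_2/D=\delta\Delta/V$,

$$
S(k,\omega)=\frac{\Delta\,f(\Delta)[1-f(\Delta)]}{\pi^2k}\Big(\frac{\delta\Delta}V\Big)^2_{k,\,\omega=0}\ln\frac\Delta\omega+O(1). \tag{17}
$$

This is a density-channel analogue of the Hebel-Slichter singularity [23]. It arises because the probe modulates the gap. In a real gas it will be rounded by the quasiparticle lifetime.

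*Landau damping at low temperature.* — As $T\to0$, the range of $k$ covered by Eq. (15) shrinks, so we return to Eq. (6). The thermal part of $N$ is of order $e^{-\Delta/T}$, up to powers of $T$. Consequently

$$
\Gamma=2\,\mathrm{Im}D/\partial_\omega D, \tag{18}
$$

with $\mathbf X$, $\omega_k$ and $\partial_\omega D$ taken at $T=0$, has an exponentially small relative error. This is the golden rule of Ref. [12] for a general functional. It has two distinct regimes.

At small $k$, absorption requires a quasiparticle at least as fast as sound. Let $p_*>p_0$ solve $w(p_*)=c$, and put $E_*=E(p_*)$. A state with $p<p_0$ and $|w|\ge c$ has a larger $|\cos\theta|$, and hence a strictly higher energy. Its contribution is exponentially smaller.

For $p>p_0$, $E(p)$ is convex, so the allowed energies in Eq. (6) form a half-line. It begins at the collinear transition $p_\pm=p\pm k/2$, for which

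$$
w(p)+\frac{k^2}{24}w''(p)=c\,(1+\zeta k^2)+O(k^4).
$$

The mean of the initial and final energies of this transition is $E(p)+k^2w'/8+O(k^4)$. Solving for $p$ gives

$$
\bar E(k)=E_*+\sigma k^2+O(k^4),\qquad \sigma=\frac{w'}8+\frac c{w'}\Big(c\,\zeta-\frac{w''}{24}\Big), \tag{19}
$$

with the $p$-derivatives of $w$ taken at $p_*$.

The integral (6) is dominated by a window of width $T$ above $E=\bar E-\omega_k/2$. In this window $nC=\dot E_*+cp_*$ and $\cos\theta_+\cos\theta_-=c^2/p_*^2$, up to $O(T+k^2)$. Likewise $\partial_\omega D=2\omega_k/nk^2$, up to a relative $O(k^2)$. The occupation factors integrate to $2T\sinh(\omega_k/2T)\,e^{-\bar E/T}$. Provided $\dot E_*+cp_*\ne0$, we obtain

$$
\boxed{\ \frac\Gamma{\omega_k}=\frac{p_*^2(\dot E_*+cp_*)^2}{2\pi nc^3}\;\frac{\sinh(\omega_k/2T)}{\omega_k/2T}\;e^{-\bar E(k)/T}\,\big[1+O(T+k^2)\big]\ } \tag{20}
$$

The error, in Fermi units, is uniform in both $\omega_k/T$ and $k^2/T$. The quadratic form (19) may be used in the exponent when $k^4\ll T$.

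For $\omega_k\ll T$, Eq. (20) reproduces the hydrodynamic result of Ref. [13]. That result is stated for $T\to0$ at any fixed $\omega_k/T$, with the factor $1-e^{-\omega_k/T}$ where we find $2\sinh(\omega_k/2T)$. Our rate is larger by $e^{\omega_k/2T}$. The reason is that the slowest absorber has momentum $p_*-k/2$ and energy $E_*-\omega_k/2$, a shift that matters in the Boltzmann factor when $\omega_k\sim T$. The recoil factor $e^{-\sigma k^2/T}$ extends the law further, to $k\sim\sqrt T$.

At unitarity $\dot E_*=2E_*/3-cp_*/3$. For $\xi_B=0.376$ and $\Delta=0.47\varepsilon_F$, we have $p_*=0.990k_F$, $w'=3.75$ and $w''=-4.04/k_F$, so that

$$
\frac\Gamma{\omega_k}\simeq16.8\,\frac{\sinh(\omega_k/2T)}{\omega_k/2T}\,\exp\Big[-\Big(0.503+0.97\frac{k^2}{k_F^2}\Big)\frac{T_F}T\Big]. \tag{21}
$$

The relative $k^2$ term is $(c^2/24T^2-\sigma/T)k^2$. Thus $\Gamma/\omega_k$ initially rises with $k$ at the lowest temperatures, and recoil reverses this trend above roughly $0.02T_F$. The latter is consistent with the decrease found numerically at $0.1T_F$ and $0.2T_F$ [5], although those temperatures are too high for Eq. (21) to be quantitative.

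The second regime begins when a quasiparticle at the band minimum can absorb the phonon. This happens at the momentum $k_1$ for which $E(p_0+k_1)=\Delta+\omega_{k_1}$. With the parameters above, $k_1\simeq0.19k_F$, well below the momenta used in Ref. [2].

For $k>k_1$ and $\omega_k<2\Delta$, the initial states in Eq. (6) are concentrated near $\xi_-=0$. Their weight is $\int d\xi_-\,e^{-E_-/T}\simeq\sqrt{2\pi\Delta T}\,e^{-\Delta/T}$. The final states have $\xi_+=\pm\Xi$, with $\Xi=\sqrt{\omega_k(\omega_k+2\Delta)}$. Equation (18) then gives

$$
\Gamma=\frac{\Delta+\omega_k}{k\,\Xi\,\partial_\omega D}\,\sqrt{\frac{2\Delta T}\pi}\;e^{-\Delta/T}\sum_{\xi_+=\pm\Xi}C^2\;\big[1+O(T)\big]. \tag{22}
$$

Here $C$ is Eq. (2) evaluated with the zero-temperature $\mathbf X(k,\omega_k)$ at $\theta_-=\pi/2$ and $p_z=\xi_+/k$. The sum includes the final states with $|p_+-p_0|<k<p_++p_0$, and the isolated momenta at which one of them opens or closes are excluded. At Bragg momenta the activation energy is therefore the gap itself, and the prefactor scales as $\sqrt T$.

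*Conclusions.* — We have obtained the dispersion and damping of the Goldstone phonon through order $k^3$ at all $T<T_c$, for any local pairing functional with the bare mass. We have also found its low-temperature damping at small and at finite momentum. The zero-temperature curvature and the small-$k$ law (20) depend only on $\mu(n)$ and $\Delta(n)$.

These results hold within the collisionless RPA of such functionals. They omit quasiparticle collisions, phonon-phonon processes, effective-mass corrections and explicit gradient terms. Because $\Delta_c$ lies so close to the measured gap, they do not settle the sign of $\zeta$ in the real unitary gas. The $\sqrt T\,e^{-\Delta/T}$ linewidth and the central peak offer two further tests of the functional description by Bragg spectroscopy.

---

[1] L. D. Landau and I. M. Khalatnikov, Zh. Eksp. Teor. Fiz. **19**, 637 (1949).

[2] S. Hoinka *et al.*, Nat. Phys. **13**, 943 (2017).

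[3] C. C. N. Kuhn *et al.*, Phys. Rev. Lett. **124**, 150401 (2020).

[4] H. Biss *et al.*, Phys. Rev. Lett. **128**, 100401 (2022).

[5] P. Zou, H. Hu, and X.-J. Liu, Phys. Rev. A **98**, 011602(R) (2018); arXiv:1712.08318.

[6] A. Bulgac, Phys. Rev. A **76**, 040502(R) (2007).

[7] P. Zou, F. Dalfovo, R. Sharma, X.-J. Liu, and H. Hu, New J. Phys. **18**, 113044 (2016).

[8] Y. Castin, arXiv:2312.07994.

[9] H. Kurkjian, Y. Castin, and A. Sinatra, Phys. Rev. A **93**, 013623 (2016).

[10] J. L. Mañes and M. A. Valle, Ann. Phys. (N.Y.) **324**, 1136 (2009).

[11] S. N. Klimin, J. Tempere, and H. Kurkjian, arXiv:1811.07796.

[12] H. Kurkjian and J. Tempere, arXiv:1708.06249.

[13] Y. Castin, A. Sinatra, and H. Kurkjian, Phys. Rev. Lett. **119**, 260402 (2017). Our comparison is with Eq. (16) of arXiv:1707.09774. We have not been able to consult the erratum to the published version.

[14] M. M. Forbes and R. Sharma, arXiv:1308.4387. Their coefficients are $c_\chi=9\lambda$ and $c_\omega=24\xi_B\zeta k_F^2$.

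[15] O. Betbeder-Matibet and P. Nozières, Ann. Phys. (N.Y.) **51**, 392 (1969).

[16] Each resonant integral has the form $\int ds\,\rho(s)/(u-s)$, or is a $u$-derivative of one, where $\rho$ is a weighted distribution of $w_z$. It is continued across the real axis by adding $-2\pi i\rho(u)$, as in Ref. [11]. This is possible except at the critical values of $w_z$, namely $0$ and the local extrema of $\pm w(p)$. Away from these, the distribution of $(E_+-E_-)/k$ is analytic in $k^2$, so Eq. (7) survives the continuation.

[17] D. R. Inglis, Phys. Rev. **96**, 1059 (1954).

[18] A. Csordás, O. Almásy, and P. Szépfalusy, arXiv:1009.4822.

[19] M. Marini, F. Pistolesi, and G. C. Strinati, Eur. Phys. J. B **1**, 151 (1998); T. Papenbrock and G. F. Bertsch, Phys. Rev. C **59**, 2052 (1999). With $L=\ln(4/\sqrt t)$, the table follows from the series $\mathsf K=L+\frac t4(L-1)+\frac{9t^2}{64}(L-\frac76)+\frac{25t^3}{256}(L-\frac{37}{30})+\dots$ and $\mathsf E=1+\frac t2(L-\frac12)+\frac{3t^2}{16}(L-\frac{13}{12})+\frac{15t^3}{128}(L-\frac65)+\dots$

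[20] M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012).

[21] Inserting $\epsilon/E^2\le1/[2(R-\mu^*)]$ and the number equation into Eq. (11) gives $Mk_F^2/2\le1/[15(R-\mu^*)]$. If $\Delta>2\mu^*$, then $R-\mu^*>0.618\Delta$. Moreover $\Delta>0.686$, because $\mu^*$ decreases with $\Delta$ and the mean-field point has $\Delta<2\mu^*$. Hence $\zeta k_F^2>0.258-0.158>0$ for $\xi_B=0.376$.

[22] A. Schirotzek, Y. Shin, C. H. Schunck, and W. Ketterle, Phys. Rev. Lett. **101**, 140403 (2008).

[23] L. C. Hebel and C. P. Slichter, Phys. Rev. **113**, 1504 (1959).
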